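\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\RM}{{\rm RM}}

\begin{document}

\title{\bf A down-up relation for the covering radius\\ of the Reed--Muller code $\RM(r,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article is about the covering radius $\rho(r,m)$ of the binary Reed--Muller code of fixed order $r\geq 2$ and length $2^m$. Write $\rho(r,m)=2^{m-1}-\Delta(r,m)\,2^{m/2-1}$. A random word shows that $\Delta(r,m)=O(m^{r/2})$. The earlier lower bounds on $\Delta(r,m)$ known to us do not grow with $m$. We show that $\Delta(r,m)$ tends to infinity with $m$. More precisely, we show that $\Delta(r,m)\geq c\sqrt m$ for $r\geq 2$ and $\Delta(r,m)\geq c_r m^{r/2-1}$ for $r\geq 4$, where $c,c_r$ are positive constants. For $r=2$ we use a poset whose vertices are symmetric matrices. A given Boolean function supplies the weights for an adjacency matrix $A=R+L$ of this poset. We show that $R,L$ satisfy the down-up relation $LR-RL=I$, up to an error that is controlled by the Gowers $U^3$ norm of the function. Using this relation and the polynomial inverse theorem for that norm, we find a quadratic polynomial close to the function. For $r\geq 4$ we use a poset whose vertices are sets of points in general position.
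\end{abstract}

\section{Introduction}
The Reed--Muller code $\RM(r,m)$ consists of the polynomial functions $\F_2^m\to\F_2$ of degree at most $r$. Its covering radius $\rho(r,m)$ is the largest Hamming distance from a Boolean function to the code. In cryptography this number is called the maximum $r$th order nonlinearity. Finding its asymptotic behavior for fixed $r$ is an old problem; see \cite[Chapter~9]{CHLL} and \cite{carlet}. We define $\Delta(r,m)$ by
\begin{align}\label{eq:Delta}
\rho(r,m)=2^{m-1}-\Delta(r,m)\,2^{m/2-1}.
\end{align}

\noindent Here is some history. The bent functions of Rothaus \cite{rothaus} give $\Delta(1,m)=1$ for even $m$. In \cite{schmidt} Schmidt proved that $\Delta(1,m)\to1$. For $r\geq2$ some small cases are known; for instance Wang \cite{wang} proved that $\rho(2,7)=40$. In \cite{CL} Cohen and Litsyn proved that for fixed $r\geq2$,
\begin{align*}
(1+\sqrt2)^{r-1}-o(1)\leq\Delta(r,m)=O(m^{r/2}).
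\end{align*}
In \cite{CM} Carlet and Mesnager used power sums of character sums to improve the lower bound to
\begin{align*}
\Delta(r,m)\geq\sqrt{15}\,(1+\sqrt2)^{r-2}-o(1).
\end{align*}
This is the best asymptotic lower bound that we know of. It leaves open whether $\Delta(r,m)$ remains bounded as $m\to\infty$, the way it does for $r=1$. For $r=2$ the question is whether there exist quadratic analogs of the bent functions, whose correlation with every quadratic phase is $O(2^{-m/2})$.
\medskip

\noindent We answer this question in the negative, for every $r\geq2$. Our main result is Theorem \ref{thm:main}. It states that for some $c_r>0$ and all $m$,
\begin{align*}
\rho(r,m)\leq 2^{m-1}-c_r\,m^{\alpha}\,2^{m/2},\qquad\qquad
\alpha=\max\lbrace 1/2,\;r/2-1\rbrace.
\end{align*}
We do not find the exact order of $\Delta(r,m)$. The upper and lower bounds now differ by a factor of order $\sqrt m$ for $r=2$, and a factor of order $m$ for $r\geq3$. Along the way, we show that a Boolean function with small $U^3$ norm must have an unusually large quadratic correlation (Theorem \ref{thm:U3}). That bound has explicit constants.
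\medskip

\noindent Our method is motivated by the article \cite{atten} of Terwilliger, which builds on work of Ghosh and Srinivasan \cite{GS}. In \cite{atten} the Hasse diagram of the Attenuated Space poset is given a weighted adjacency matrix. This matrix is split as $R+L$, where $R$ raises the rank and $L$ lowers it. The weights are chosen so that $R,L$ satisfy down-up relations, and the spectrum is found from the action of $R,L$ on the subconstituents. We carry this idea to a related poset. A vertex of the Attenuated Space poset amounts to a subspace equipped with a linear map. A vertex of our poset amounts to a subspace equipped with a nondegenerate symmetric form. Our weights are the signs of the Boolean function that we wish to approximate. As a result our down-up relation has an error term, and it yields a bound on the spectrum instead of a formula. No theorem of \cite{atten} is needed in the proofs.
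\medskip

\noindent Several other ideas are borrowed. The relation $LR-RL=I$ and its effect on eigenvalues come from Stanley's differential posets \cite{stanley}. Bounding a code parameter by the largest eigenvalue of a truncated Cayley graph is a method of Friedman and Tillich \cite{FT} and Navon and Samorodnitsky \cite{NS}. The case $r=2$ relies on a theorem of Gowers, Green, Manners, and Tao \cite{GGMT}. For $r\geq4$ we use sets with independent evaluation vectors, as Abbe, Shpilka, and Wigderson \cite{ASW} did for decoding. We also adapt an argument of Petridis \cite{petridis}.
\medskip

\noindent Here is the plan of the paper. Section 2 sets up notation. In Section 3 we define the poset of symmetric matrices. In Section 4 we define its weighted adjacency matrix. In Section 5 we prove the down-up relation. In Section 6 we treat $\RM(2,m)$. In Section 7 we prove some facts about polynomials on a finite set. In Section 8 we define the poset of generic sets. In Section 9 we treat $\RM(r,m)$ and obtain the main result.

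\section{Preliminaries}
Let $m,r$ denote positive integers. Write $H=\F_2^m$ and $N=2^m$. We view the elements of $H$ as column vectors, and write $x\cdot y=x^\top y$. The symbol $\mathbb E$ denotes an average. The norm of a linear map means its operator norm.
\medskip

\noindent Throughout the paper we fix a function $f:H\to\F_2$ and put $\xi=(-1)^f$. No constant will depend on $f$.

\begin{definition}\label{def:F}\rm For $P\in\RM(r,m)$ define
\begin{align*}
F(P)=N^{-1/2}\sum_{x\in H}\xi(x)(-1)^{P(x)}.
\end{align*}
Let $\Delta_r(f)$ denote the maximum of $\vert F(P)\vert$ over $P\in\RM(r,m)$.
\end{definition}

\begin{lemma}\label{lem:min} We have $\Delta(r,m)=\min_f\Delta_r(f)$.
\end{lemma}
\begin{proof} The distance from $f$ to $P$ is $(N-\sqrt N F(P))/2$. Also $F(P+1)=-F(P)$. Now compare with \eqref{eq:Delta}.
\end{proof}

\noindent We give the real functions on $\RM(r,m)$ the inner product $\langle \phi,\psi\rangle=\mathbb E_P\,\phi(P)\psi(P)$. By Definition \ref{def:F},
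\begin{align}\label{eq:basic}
\vert\langle\phi,F\psi\rangle\vert\leq\Delta_r(f)\,\Vert\phi\Vert\,\Vert\psi\Vert.
\end{align}
For $T\subseteq H$ define $\chi_T(P)=\prod_{x\in T}(-1)^{P(x)}$, and abbreviate $\chi_x=\chi_{\lbrace x\rbrace}$. These functions are characters of $\RM(r,m)$, so any two are equal or orthogonal. The characters $\lbrace\chi_x\rbrace_{x\in H}$ are mutually distinct, and $F=N^{-1/2}\sum_x\xi(x)\chi_x$. The next result is well known.

\begin{lemma}\label{lem:easy} Let $k=\sum_{i=0}^r\binom mi$. Then $1\leq\Delta(r,m)\leq\sqrt{2k\ln2}$.
\end{lemma}
\begin{proof} The first inequality holds since $\Vert F\Vert=1$. For a uniformly random $f$ and a fixed $P$, Hoeffding's inequality shows that $F(P)\geq\lambda$ with probability at most $\exp(-\lambda^2/2)$. There are $2^k$ choices for $P$, so $\Delta(r,m)<\lambda$ whenever $\lambda^2>2k\ln2$.
\end{proof}

\noindent Recall that the Gowers $U^3$ norm of $\xi$ satisfies
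\begin{align}\label{eq:gowers}
\Vert\xi\Vert_{U^3}^8=\mathbb E_{u\in H}\sum_{y\in H}\Bigl(\mathbb E_{x\in H}\,\xi(x)\xi(x+u)(-1)^{x\cdot y}\Bigr)^4.
\end{align}
The term $u=0$ shows that this norm is positive, and it is at most $1$. We will use the following consequence of the polynomial Freiman--Ruzsa theorem. The implication is due to Green and Tao \cite{GT} and Lovett \cite{lovett}.

\begin{theorem}\label{thm:GGMT} {\rm (See \cite[Corollary~1.6]{GGMT}.)} There is an absolute constant $C\geq1$ with the following property. If $K>2$ and $\Vert\xi\Vert_{U^3}\geq1/K$, then some $P\in\RM(2,m)$ satisfies $\vert\mathbb E_x\,\xi(x)(-1)^{P(x)}\vert\geq K^{-C}$.
\end{theorem}

\section{A poset of symmetric matrices}
In Sections 3--6 we take $r=2$. In this section we define the poset that we will work with.
\medskip

\noindent Let $S$ denote a symmetric $m\times m$ matrix over $\F_2$. Let $U(S)$ denote its column space, and note that $U(S)=(\ker S)^\perp$. For $u=Sa\in U(S)$ define
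\begin{align*}
\nu_S(u)=a\cdot u=a^\top Sa.
\end{align*}
Since $S$ is symmetric, $\nu_S(u)$ does not depend on the choice of $a$, and $\nu_S:U(S)\to\F_2$ is linear.

\begin{lemma}\label{lem:rank} Let $S$ be symmetric and let $x\in H$.
\begin{enumerate}
\item[\rm (i)] Assume that $x\notin U(S)$, and put $S^+=S+xx^\top$. Then $U(S^+)=U(S)\oplus\langle x\rangle$. Moreover $\nu_{S^+}(x)=1$, and $\nu_{S^+}$ agrees with $\nu_S$ on $U(S)$.
\item[\rm (ii)] We have $x\notin U(S+xx^\top)$ if and only if $x\in U(S)$ and $\nu_S(x)=1$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) Pick $b\in\ker S$ with $x\cdot b=1$. Then $S^+b=x$, so $\nu_{S^+}(x)=1$. Let $u=Sa$. Adding $b$ to $a$ if necessary, we may assume that $x\cdot a=0$. Then $S^+a=u$, so $\nu_{S^+}(u)=\nu_S(u)$. The inclusion $U(S^+)\subseteq U(S)+\langle x\rangle$ is clear.\\
(ii) If $x\notin U(S+xx^\top)$, apply (i) to $S+xx^\top$. Conversely, suppose that $x=Sa$ and $a\cdot x=1$. Then $a\in\ker(S+xx^\top)$ and $a$ is not orthogonal to $x$, so $x\notin U(S+xx^\top)$.
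\end{proof}

\noindent We say that $S+xx^\top$ {\it covers} $S$ whenever $x\notin U(S)$. This is the covering relation of a partial order, in which each cover increases the matrix rank by one. The vector $x$ is determined by the two matrices. By Lemma \ref{lem:rank}(ii), the matrices covered by $S$ are
\begin{align}\label{eq:lower}
S+yy^\top\qquad\qquad\bigl(y\in U(S),\quad\nu_S(y)=1\bigr).
\end{align}

\noindent Next we discard a small part of this poset. Define $\varepsilon=\Vert\xi\Vert_{U^3}^{8/5}$, so that $0<\varepsilon\leq1$.

\begin{definition}\label{def:exc}\rm A vector $u\in H$ is called {\it exceptional} whenever
\begin{align*}
\max_{y\in H}\,\bigl\vert\mathbb E_x\,\xi(x)\xi(x+u)(-1)^{x\cdot y}\bigr\vert\geq\varepsilon.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:exc} The zero vector is exceptional. There are at most $\varepsilon N$ exceptional vectors.
\end{lemma}
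\begin{proof} For $u=0$ take $y=0$. Each exceptional vector contributes at least $\varepsilon^4/N$ to \eqref{eq:gowers}, and the total is $\varepsilon^5$.
\end{proof}

\begin{definition}\label{def:X}\rm Let $X$ denote the set of symmetric matrices $S$ such that $U(S)$ contains no nonzero exceptional vector. Let $X_k$ consist of the elements of $X$ that have rank $k$. For $S\in X$, a vector $x\in H$ is called {\it free for $S$} whenever the coset $x+U(S)$ contains no exceptional vector.
\end{definition}

\begin{lemma}\label{lem:free} Let $S\in X_k$.
\begin{enumerate}
\item[\rm (i)] Every matrix covered by $S$ lies in $X_{k-1}$.
\item[\rm (ii)] We have $S+xx^\top\in X_{k+1}$ if and only if $x$ is free for $S$.
\item[\rm (iii)] At most $2^k\varepsilon N$ vectors fail to be free for $S$.
\end{enumerate}
\end{lemma}
\begin{proof} By Lemmas \ref{lem:rank}, \ref{lem:exc} and since $\vert U(S)\vert=2^k$.
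\end{proof}

\section{The weighted adjacency matrix $A$}
In this section we put weights on the Hasse diagram of $X$, and relate the resulting matrix to $\Delta_2(f)$.
\medskip

\noindent Let $\mathcal Q$ denote the set of quadratic forms $P(x)=\sum_{i\leq j}p_{ij}x_ix_j$. These are the elements of $\RM(2,m)$ that vanish at $0$. For a symmetric matrix $S$, define a function $\hat S$ on $\mathcal Q$ by
\begin{align*}
\hat S(P)=(-1)^{\sum_{i\leq j}p_{ij}S_{ij}}.
\end{align*}
The functions $\hat S$ are the characters of $\mathcal Q$. So they form an orthonormal basis for the real functions on $\mathcal Q$, where the inner product is now the average over $\mathcal Q$. The character attached to $xx^\top$ is $P\mapsto(-1)^{P(x)}$. Therefore, on $\mathcal Q$ we have
\begin{align}\label{eq:FS}
F\hat S=N^{-1/2}\sum_{x\in H}\xi(x)\,\widehat{S+xx^\top}.
\end{align}
Let $V_k$ denote the span of $\lbrace\hat S\,\vert\,S\in X_k\rbrace$, and put $V=\sum_kV_k$. We refer to $V_k$ as the {\it $k$th subconstituent}.

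\begin{definition}\label{def:RL}\rm Define linear maps $R,L$ on $V$ such that for $S\in X$,
\begin{align*}
R\hat S&=N^{-1/2}\sum_{x\ {\rm free\ for}\ S}\xi(x)\,\widehat{S+xx^\top},\\
L\hat S&=N^{-1/2}\sum_{y\in U(S),\ \nu_S(y)=1}\xi(y)\,\widehat{S+yy^\top}.
\end{align*}
We call $A=R+L$ the {\it weighted adjacency matrix} of $X$.
\end{definition}

\begin{lemma}\label{lem:adj} We have $RV_k\subseteq V_{k+1}$ and $LV_k\subseteq V_{k-1}$, where $V_{-1}=0$. The maps $R,L$ are adjoint.
\end{lemma}
\begin{proof} By \eqref{eq:lower} and Lemma \ref{lem:free}.
\end{proof}

\noindent Thus $A$ is block tridiagonal with respect to the subconstituents. Let $R_k:V_k\to V_{k+1}$ denote the block obtained by restricting $R$.

\begin{lemma}\label{lem:block} For $k\geq0$ we have $\Vert R_k\Vert\leq\Delta_2(f)$.
\end{lemma}
\begin{proof} By \eqref{eq:FS} and Lemma \ref{lem:free}(ii), the map $R_k$ is multiplication by $F$ followed by the orthogonal projection onto $V_{k+1}$. Also $\vert F\vert\leq\Delta_2(f)$ on $\mathcal Q$.
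\end{proof}

\section{A down-up relation}
In this section we compare $LR$ with $RL$ on a fixed subconstituent $V_k$. Their difference is close to the sum of $I$ and a map $W$, which we define first.
\medskip

\noindent For a nonzero $u\in H$, define a function $w_u$ on $\mathcal Q$ by
\begin{align*}
w_u(P)=\mathbb E_x\,\xi(x)\xi(x+u)(-1)^{P(x)+P(x+u)}.
\end{align*}
Let $\Pi_u$ denote the orthogonal projection onto the span of those $\hat S$ such that
\begin{align}\label{eq:Pi}
S\in X_k,\qquad u\in U(S),\qquad\nu_S(u)=0.
\end{align}

\begin{definition}\label{def:W}\rm Define a self-adjoint map $W$ on $V_k$ by $W=\sum_{u\neq0}\Pi_u\,w_u\,\Pi_u$, where $w_u$ acts by multiplication.
\end{definition}

\begin{lemma}\label{lem:W} We have $\Vert W\Vert\leq2^k\varepsilon$.
\end{lemma}
\begin{proof} If $u$ is exceptional then $\Pi_u=0$. Suppose that $u$ is not exceptional. For $P\in\mathcal Q$ the function $x\mapsto P(x)+P(x+u)$ is affine, so $\vert w_u(P)\vert\leq\varepsilon$ by Definition \ref{def:exc}. Each $S\in X_k$ satisfies \eqref{eq:Pi} for at most $2^k$ vectors $u$. So for $v\in V_k$,
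\begin{align*}
\vert\langle v,Wv\rangle\vert\leq\varepsilon\sum_{u\neq0}\Vert\Pi_uv\Vert^2\leq2^k\varepsilon\Vert v\Vert^2.
\end{align*}
\end{proof}

\begin{lemma}\label{lem:exchange} Assume that $S,u$ satisfy \eqref{eq:Pi}, and let $x$ be free for $S$. Define $S'=S+xx^\top+(x+u)(x+u)^\top$. Then $S',u$ satisfy \eqref{eq:Pi}.
\end{lemma}
\begin{proof} Put $S^+=S+xx^\top\in X_{k+1}$. By Lemma \ref{lem:rank}(i) we have $\nu_{S^+}(x+u)=1$. So $S^+$ covers $S'$, and $S'\in X_k$. As in the proof of Lemma \ref{lem:rank}(i), pick $a$ with $Sa=u$ and $x\cdot a=0$. Then $(x+u)\cdot a=\nu_S(u)=0$. Therefore $S'a=u$ and $\nu_{S'}(u)=a\cdot u=0$.
\end{proof}

\begin{proposition}\label{prop:DU} On $V_k$ we have $\Vert LR-RL-I-W\Vert\leq4^k\varepsilon$.
\end{proposition}
\begin{proof} Let $\mathcal E=LR-RL-I-W$, and fix $S\in X_k$. For $i\in\lbrace0,1\rbrace$ let $U_i$ denote the set of nonzero $u\in U(S)$ such that $\nu_S(u)=i$. Thus $1+\vert U_0\vert+\vert U_1\vert=2^k$. For $x,y\in H$ abbreviate
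\begin{align*}
\lbrack x,y\rbrack=N^{-1}\xi(x)\xi(y)\,\hat S',\qquad\qquad S'=S+xx^\top+yy^\top.
\end{align*}
Let $x$ be free for $S$. By Lemma \ref{lem:rank}(i), the vectors $y$ with $\nu_{S+xx^\top}(y)=1$ are the vector $x$, the elements of $U_1$, and the elements of $x+U_0$. Consequently
\begin{align}\label{eq:LR}
LR\hat S=\sum_{x\ {\rm free\ for}\ S}\Bigl(\lbrack x,x\rbrack+\sum_{y\in U_1}\lbrack x,y\rbrack+\sum_{u\in U_0}\lbrack x,x+u\rbrack\Bigr).
\end{align}
On the other hand,
\begin{align}\label{eq:three}
\hat S=\sum_{x\in H}\lbrack x,x\rbrack,\qquad
RL\hat S=\sum_{y\in U_1}\sum_x\lbrack x,y\rbrack,\qquad
W\hat S=\sum_{u\in U_0}\sum_x\lbrack x,x+u\rbrack.
\end{align}
In the expression for $RL\hat S$, the inner sum is over the vectors $x$ that are free for $S+yy^\top$. These include the vectors that are free for $S$, because $U(S+yy^\top)\subseteq U(S)$. In the expression for $W\hat S$, the inner sum is over the vectors $x$ such that $\Pi_u$ fixes $\lbrack x,x+u\rbrack$. These include the vectors that are free for $S$, by Lemma \ref{lem:exchange}.

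Subtract the three expressions \eqref{eq:three} from \eqref{eq:LR}. Every term in which $x$ is free for $S$ cancels. There are $2^k$ sums over $x$ in \eqref{eq:three}. By Lemma \ref{lem:free}(iii), each leaves at most $2^k\varepsilon N$ terms. Each term is $\pm N^{-1}$ times a basis vector of $V_k$. So in the matrix that represents $\mathcal E$, every column has absolute sum at most $4^k\varepsilon$. This matrix is symmetric, so $\Vert\mathcal E\Vert\leq4^k\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:DU} On $V_k$ we have $\Vert LR-RL-I\Vert\leq2\cdot4^k\varepsilon$.
\end{corollary}
\begin{proof} By Lemma \ref{lem:W} and Proposition \ref{prop:DU}.
\end{proof}

\section{The covering radius of $\RM(2,m)$}
In this section we use the down-up relation to show that the blocks of $A$ grow in norm.

\begin{proposition}\label{prop:grow} Let $k\geq0$ be an integer such that $4^k\varepsilon\leq1/4$. Then $\Vert R_k\Vert^2\geq k$.
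\end{proposition}
\begin{proof} We have $X_0=\lbrace0\rbrace$. By Lemma \ref{lem:free}(ii),(iii) and induction, $X_i$ is nonempty for $0\leq i\leq k$. Put $\lambda_i=\Vert R_i\Vert^2$ and $\lambda_{-1}=0$. By Lemma \ref{lem:adj}, the largest eigenvalues of $LR$ and $RL$ on $V_i$ are $\lambda_i$ and $\lambda_{i-1}$, respectively. So by Corollary \ref{cor:DU},
\begin{align*}
\lambda_i\geq\lambda_{i-1}+1-2\cdot4^i\varepsilon\qquad\qquad(0\leq i\leq k).
\end{align*}
Adding these inequalities gives $\lambda_k\geq k+1-(8/3)4^k\varepsilon\geq k$.
\end{proof}

\begin{theorem}\label{thm:U3} Every function $f:H\to\F_2$ satisfies
\begin{align*}
\Delta_2(f)^2\geq\frac45\log_2\frac1{\Vert\xi\Vert_{U^3}}-2.
\end{align*}
\end{theorem}
\begin{proof} The right-hand side is $\frac12\log_2(1/\varepsilon)-2$, and we may assume that it is positive. Apply Lemma \ref{lem:block} and Proposition \ref{prop:grow} with $k=\lfloor\frac12\log_2(1/\varepsilon)\rfloor-1$.
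\end{proof}

\begin{theorem}\label{thm:two} There is an absolute constant $c>0$ such that $\Delta(2,m)\geq c\sqrt m$ for all $m$.
\end{theorem}
\begin{proof} Let $C$ be as in Theorem \ref{thm:GGMT}. Assume that $m>4C$, and put $K=2^{m/(4C)}$. If $\Vert\xi\Vert_{U^3}\geq1/K$, then $\Delta_2(f)\geq\sqrt NK^{-C}=2^{m/4}$ by Theorem \ref{thm:GGMT}. Otherwise $\Delta_2(f)^2\geq m/(5C)-2$ by Theorem \ref{thm:U3}. By Lemma \ref{lem:min}, the result holds for all large $m$. The remaining values of $m$ are handled by Lemma \ref{lem:easy}.
\end{proof}

\section{Polynomials on a finite set}
We now turn to higher orders. This section contains three facts that will be used in Section 8.
\medskip

\noindent Let $Z\subseteq\F_2^n$. Let $C_j(Z)$ denote the space of functions on $Z$ that are restrictions of polynomials of degree at most $j$, and let $h_j(Z)$ denote its dimension. We call $Z$ {\it $j$-independent} whenever $h_j(Z)=\vert Z\vert$. This property passes to subsets. Note that $1$-independent means affinely independent. Let $e$ denote a positive integer. Our first lemma is standard.

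\begin{lemma}\label{lem:closure} If $h_e(Z)<\binom{\lfloor n/4\rfloor}{e}$, then $\vert Z\vert\leq2^{0.82n}$.
\end{lemma}
\begin{proof} Order the squarefree monomials by degree, breaking ties lexicographically. Call a monomial standard if on $Z$ it is not a linear combination of earlier monomials. There are $\vert Z\vert$ standard monomials, and $h_e(Z)$ of them have degree at most $e$. A divisor of a standard monomial is standard, since a relation for the divisor could be multiplied by the remaining variables. So by the hypothesis, every standard monomial has degree less than $\lfloor n/4\rfloor$. Therefore $\vert Z\vert\leq\sum_{i\leq n/4}\binom ni\leq2^{0.82n}$.
\end{proof}

\noindent The next lemma is a variation on an argument in \cite{ASW}.

\begin{lemma}\label{lem:sep} Let $Y,Y'$ be disjoint $j$-independent sets. Then $Y\cup Y'$ is $(2j+1)$-independent.
\end{lemma}
\begin{proof} Let $y\in Y$. Pick a polynomial $p$ of degree at most $j$ that is $1$ at $y$ and $0$ on the rest of $Y$. For $z\in Y'$, pick a polynomial $p_z$ of degree at most $j$ that is $1$ at $z$ and $0$ on the rest of $Y'$. Also pick an affine function $\ell_z$ with $\ell_z(z)=1$ and $\ell_z(y)=0$. Then $p\,(1+\sum_zp_z\ell_z)$ is $1$ at $y$ and $0$ on the rest of $Y\cup Y'$. The same argument applies with $Y,Y'$ interchanged.
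\end{proof}

\noindent If $Y,Y'$ are $e$-independent, then $h_e(Y\cup Y')$ is at least half of $\vert Y\cup Y'\vert$. We now show that one more degree gives a fixed fraction more than half. The first part of the proof is the argument of Petridis \cite{petridis}, applied to dimensions as in Lecouvey \cite{lecouvey}.

\begin{proposition}\label{prop:half} Let $Y,Y'$ be disjoint $e$-independent sets, and put $Z=Y\cup Y'$. Then
\begin{align*}
h_{e+1}(Z)\geq\bigl(1/2+4^{-e-1}\bigr)\vert Z\vert.
\end{align*}
\end{proposition}
\begin{proof} Abbreviate $w=\vert Z\vert$, $h_j=h_j(Z)$, and $d=h_{e+1}-h_e$. Extend the scalars to $\F_4$; this does not change any dimension. Put $B=C_e(Z)$ and $D=C_1(Z)$. The product of two spaces of functions will mean the span of the pointwise products, so $BD=C_{e+1}(Z)$. Pick $\omega\in\F_4\setminus\F_2$. The space $D$ is spanned by $1$ and the functions $x_i+\omega$, and these vanish nowhere.

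Choose a subspace $B_0\subseteq B$ that minimizes $\dim B_0D-2\dim B_0$. Let $g_1=1,g_2,\ldots,g_l$ be functions on $Z$ that vanish nowhere, and let $J_i$ denote the span of $g_1,\ldots,g_i$. For $2\leq i\leq l$ put $B_i=\lbrace b\in B_0\,\vert\,bg_i\in B_0J_{i-1}\rbrace$. Then
\begin{align*}
\dim B_0J_i-\dim B_0J_{i-1}=\dim B_0-\dim B_i.
\end{align*}
We have $B_ig_iD\subseteq B_0J_{i-1}D$. By this and the choice of $B_0$,
\begin{align*}
\dim B_0J_iD-\dim B_0J_{i-1}D\leq\dim B_0D-\dim B_iD\leq2(\dim B_0-\dim B_i).
\end{align*}
Summing over $i$ gives
\begin{align}\label{eq:pet}
\dim B_0J_lD-\dim B_0D\leq2(\dim B_0J_l-\dim B_0).
\end{align}
Put $a_j=\dim B_0D^j-\dim B_0$ and $\delta=h_e-\dim B_0$. Taking $J_l=D^j$ in \eqref{eq:pet} gives $a_{j+1}\leq a_1+2a_j$, so $a_j\leq(2^j-1)a_1$. Comparing $B_0$ with $B$ gives $a_1+\delta\leq d$.

Let $Z_0$ denote the set of common zeros of $B_0$. The restriction map from $B$ to the functions on $Z_0$ kills $B_0$, so $h_e(Z_0)\leq\delta$. The sets $Z_0\cap Y$ and $Z_0\cap Y'$ are $e$-independent, so $\vert Z_0\vert\leq2\delta$. Put $k=2e+1$. By Lemma \ref{lem:sep}, the space $D^k$ contains every function on $Z$. Therefore $\dim B_0D^k=w-\vert Z_0\vert$. Combining these facts,
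\begin{align*}
w\leq(h_e-\delta)+a_k+2\delta\leq h_e+(2^k-1)d=h_{e+1}+(2^k-2)d.
\end{align*}
We have $h_e\geq w/2$, so $d\leq h_{e+1}-w/2$. It follows that $w/2\leq(2^k-1)(h_{e+1}-w/2)$. Since $2^{k+1}=4^{e+1}$, we are done.
\end{proof}

\section{The poset of generic sets}
In this section we fix $r\geq4$ and assume that $m$ is large. The notation $o(1)$ refers to $m\to\infty$. Define
\begin{align*}
e=r-2,\qquad\gamma=4^{-e-1},\qquad n=\lfloor\gamma m/2\rfloor,\qquad t=\binom{\lfloor n/4\rfloor}{e}.
\end{align*}
Note that $t$ has order $m^{r-2}$. By a {\it projection} we mean a surjective linear map $\pi:H\to\F_2^n$. We call $\pi$ {\it faithful} for a set $T\subseteq H$ whenever $\pi$ is injective on $T$ and $\pi(T)$ is $e$-independent.

\begin{definition}\label{def:generic}\rm A set $T\subseteq H$ is called {\it generic} whenever:
\begin{enumerate}
\item[\rm (i)] at least $3/4$ of the projections are faithful for $T$;
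\item[\rm (ii)] every subset of $T$ with at most $4/\gamma$ elements is $1$-independent.
\end{enumerate}
Let $G_k$ denote the set of generic sets that have $k$ elements.
\end{definition}

\noindent A subset of a generic set is generic. So the generic sets form a ranked poset under inclusion.

\begin{lemma}\label{lem:most} We have $\vert G_t\vert=(1-o(1))\binom Nt$.
\end{lemma}
\begin{proof} Choose $x_1,\ldots,x_t\in H$ independently and uniformly, and fix a projection $\pi$. Suppose that $i<t$ and that $\pi(x_1),\ldots,\pi(x_i)$ are distinct and form an $e$-independent set. Let $Z$ consist of the points of $\F_2^n$ at which evaluation, on polynomials of degree at most $e$, is a linear combination of the evaluations at these $i$ points. Then $h_e(Z)=i<t$. By Lemma \ref{lem:closure}, we have $\pi(x_{i+1})\in Z$ with probability at most $2^{-0.18n}$. So with probability at least $1-t\,2^{-0.18n}$, the points $x_i$ are distinct and $\pi$ is faithful for them. By Markov's inequality, the points are distinct and satisfy Definition \ref{def:generic}(i) with probability $1-o(1)$. Any $4/\gamma$ or fewer of the points are affinely dependent with probability at most $2^{4/\gamma}/N$. There are at most $(t+1)^{4/\gamma}$ such selections, so Definition \ref{def:generic}(ii) also holds with probability $1-o(1)$.
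\end{proof}

\noindent Recall the characters $\chi_T$ of $\RM(r,m)$ from Section 2. We are going to show that the characters of generic sets satisfy few unexpected relations.

\begin{definition}\rm A {\it coincidence} is an ordered pair $(Y,Y')$ of disjoint generic sets such that $2\leq\vert Y\cup Y'\vert\leq2t$ and $\chi_{Y\cup Y'}$ is equal to $1$ or to $\chi_x$ for some $x\in H$.
\end{definition}

\begin{proposition}\label{prop:count} Fix the sizes of $Y$ and $Y'$, and let $w$ denote their sum. Then the number of coincidences $(Y,Y')$ is at most $4N^{(1-\gamma/2)w/2}$.
\end{proposition}
\begin{proof} Let $(Y,Y')$ be a coincidence. Put $Z=Y\cup Y'$ and $\sigma=\sum_{z\in Z}z$. If $\chi_Z=\chi_x$, then $x=\sigma$, as we see by evaluating at the linear polynomials. So in either case
\begin{align}\label{eq:syn}
\sum_{z\in Z}P(z)=0\qquad\mbox{for all $P\in\RM(r,m)$ such that $P(\sigma)=0$}.
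\end{align}
Suppose that $w\leq4/\gamma$. Then $Z$ is $3$-independent by Definition \ref{def:generic}(ii) and Lemma \ref{lem:sep}. Pick $z\in Z$ with $z\neq\sigma$. Take a polynomial of degree at most $3$ that is $1$ at $z$ and $0$ on the rest of $Z$. Multiply it by an affine function that is $1$ at $z$ and $0$ at $\sigma$. The product contradicts \eqref{eq:syn}, since $r\geq4$. So we may assume that $w>4/\gamma$.

A random projection fails to be injective on $Z$ with probability at most $\binom{2t}2 2^{-n}\leq1/4$. Hence at least $1/4$ of the projections are faithful for $Y$, faithful for $Y'$, and injective on $Z$. It therefore suffices to show that a fixed projection $\pi$ has these three properties for at most $N^{(1-\gamma/2)w/2}$ coincidences.

Choose coordinates so that $\pi$ is the projection onto the first $n$ coordinates. Write the elements of $Z$ as the rows of a $w\times m$ matrix, with the elements of $Y$ first. There are at most $2^{nw}$ choices for the first $n$ columns. These columns determine $\pi(Z)$ and $\pi(\sigma)$. Let $j>n$, and let $p$ be a polynomial on $\F_2^n$ of degree at most $e+1$ that vanishes at $\pi(\sigma)$. Applying \eqref{eq:syn} to $P(x)=x_j\,p(\pi(x))$, we find that column $j$ is orthogonal to the vector of values of $p$ on $\pi(Z)$. By Proposition \ref{prop:half}, these vectors form a space of dimension at least $(1/2+\gamma)w-1$. So there are at most $2^{(1/2-\gamma)w+1}$ choices for column $j$. Using $n\leq\gamma m/2$ and $1\leq\gamma w/4$, the number of matrices is at most
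\begin{align*}
N^{\gamma w/2}\,N^{(1/2-\gamma)w+1}\leq N^{(1-\gamma/2)w/2}.
\end{align*}
\end{proof}

\section{The covering radius of $\RM(r,m)$}
Until Theorem \ref{thm:main} we keep the notation of Section 8. Give the poset of generic sets the same weights as in Definition \ref{def:RL}, so that the edge from $T$ to $T\cup\lbrace x\rbrace$ has weight $N^{-1/2}\xi(x)$. If we raise the empty set $k$ times and replace each set by its character, we get a scalar multiple of
\begin{align*}
\psi_k=\sum_{T\in G_k}\xi(T)\chi_T,\qquad\qquad\xi(T)=\prod_{x\in T}\xi(x).
\end{align*}
We will apply \eqref{eq:basic} to $\psi_t$ and $\psi_{t-1}$. Put $\theta=2tN^{-\gamma/2}$, and note that $\theta=o(1)$. We will use the inequality
\begin{align}\label{eq:binom}
\binom N{k-j}\leq(2t/N)^j\binom Nk\qquad\qquad(0\leq j\leq k\leq t).
\end{align}

\begin{lemma}\label{lem:norm} For $k\in\lbrace t-1,t\rbrace$ we have $\Vert\psi_k\Vert^2\leq(1+o(1))\binom Nk$.
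\end{lemma}
\begin{proof} The number $\Vert\psi_k\Vert^2$ is at most the number of pairs $T,T'\in G_k$ with $\chi_T=\chi_{T'}$. At most $\binom Nk$ of these pairs have $T=T'$. For any other pair, $(T\setminus T',T'\setminus T)$ is a coincidence in which both sets have some size $j\geq1$. There are at most $\binom N{k-j}$ choices for $T\cap T'$. By Proposition \ref{prop:count} and \eqref{eq:binom}, the number of these other pairs is at most $4\binom Nk\sum_{j\geq1}\theta^j$.
\end{proof}

\begin{lemma}\label{lem:cross} We have $\sqrt N\langle\psi_t,F\psi_{t-1}\rangle\geq(1-o(1))\,t\binom Nt$.
\end{lemma}
\begin{proof} The left-hand side is the sum of $\xi(T)\xi(T')\xi(x)$ over the triples $T\in G_t$, $T'\in G_{t-1}$, $x\in H$ such that $\chi_T\chi_{T'}=\chi_x$. For given $T,T'$ there is at most one such $x$. There are $t\vert G_t\vert$ pairs with $T'\subseteq T$. For each of them $T=T'\cup\lbrace x\rbrace$, and the summand is $1$. For any other triple, $(T\setminus T',T'\setminus T)$ is a coincidence in which the sets have sizes $j+1$ and $j$, for some $j\geq1$. There are at most $\binom N{t-j-1}$ choices for $T\cap T'$. By Proposition \ref{prop:count} and \eqref{eq:binom}, the number of these other triples is at most $4\binom Nt\sum_{j\geq1}\theta^{j+1}$. Now use Lemma \ref{lem:most}.
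\end{proof}

\begin{proposition}\label{prop:high} For fixed $r\geq4$ we have $\Delta(r,m)\geq(1-o(1))\sqrt t$.
\end{proposition}
\begin{proof} By \eqref{eq:basic} and Lemmas \ref{lem:norm}, \ref{lem:cross},
\begin{align*}
\Delta_r(f)^2\geq(1-o(1))\,\frac{t^2}N\,\frac{\binom Nt}{\binom N{t-1}}=(1-o(1))\,t\,\frac{N-t+1}N.
\end{align*}
The error terms do not depend on $f$, so Lemma \ref{lem:min} applies.
\end{proof}

\begin{theorem}\label{thm:main} Fix an integer $r\geq2$, and put $\alpha=\max\lbrace1/2,\;r/2-1\rbrace$. Then there exists $c_r>0$ such that for all $m\geq1$,
\begin{align*}
\rho(r,m)\leq2^{m-1}-c_r\,m^\alpha\,2^{m/2}.
\end{align*}
In particular $\Delta(r,m)\to\infty$ as $m\to\infty$.
\end{theorem}
\begin{proof} By \eqref{eq:Delta} it suffices to bound $\Delta(r,m)$ from below. For $r\in\lbrace2,3\rbrace$, use Theorem \ref{thm:two} and $\RM(2,m)\subseteq\RM(3,m)$. For $r\geq4$ and large $m$, use Proposition \ref{prop:high} and the fact that $t$ has order $m^{r-2}$. The remaining values of $m$ are handled by Lemma \ref{lem:easy}.
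\end{proof}

\noindent We end with two comments. The constant $c_r$ depends on the constant of Theorem \ref{thm:GGMT} for $r\in\lbrace2,3\rbrace$, while Proposition \ref{prop:high} does not use that theorem. The poset of Section 3 has height at most $m$, and this is why the argument of Section 6 stops at $\sqrt m$. Whether $\Delta(2,m)$ has order $m$ remains open.

\end{document}
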